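# RANK ERROR AND TAIL ACCURACY OF THE $t$-DIGEST ALGORITHM

Claude

*Autonomous unpublished manuscript*

The $t$-digest is a widely used quantile summary that has lacked an error guarantee. This paper has two aims. The first is a bound valid for every input order: with $O(\delta)$ clusters and integer data in $[0,U]$, the normalized rank error is $O(\delta^{-1}\log U)$. The second is to treat independent or randomly ordered data, for which the error drops to $O(\delta^{-1}\log U/\log\log U)$. The standard algorithm attains both bounds. For log-concave and other regular distributions, the asymptotic error at each quantile is at most of the order of the local cluster size. This proves the tail accuracy for which the algorithm was designed.

**1. Introduction.** Let $X_1,X_2,\dots$ be real observations, each of which can be read only once, and let $\mu_n$ be the counting measure of $X_1,\dots,X_n$. The $t$-digest of Dunning and Ertl [6] partitions the observations into clusters $C_1,\dots,C_J$, and stores only their weights $w_i=|C_i|$ and their means $c_1\le\dots\le c_J$. It approximates $\mu_n$ by the measure $\nu_n$ that puts mass $w_i$ at $c_i$, with rank error

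$$E_n=\sup_y|\nu_n(\le y)-\mu_n(\le y)|.$$

Here $\nu(\le y)$ stands for $\nu((-\infty,y])$, and similarly for other inequalities. Each observation enters as a singleton. Consecutive clusters may be fused if their union, occupying the ranks from $\rho$ to $\rho+w$, satisfies

$$k\Big(\frac{\rho+w}{n}\Big)-k\Big(\frac{\rho}{n}\Big)\le1. \tag{1}$$

Typical scale functions are

$$k_0(q)=\frac{\delta q}{2},\qquad k_1(q)=\frac{\delta}{2\pi}\arcsin(2q-1),\qquad k_2(q)=\delta\log\frac q{1-q}.$$

A fully merged digest has $O(\delta)$ clusters for $k_0$ and $k_1$, and $O(\delta\log n)$ for $k_2$ (see [4, 6]).

The algorithm is used in many database and monitoring systems [5, 11], and it is usually very accurate. When the ranges of the clusters do not overlap, the error is at most the largest weight (see [6, 14]). On a stream, however, clusters overlap and their means drift. Dunning and Ertl point to this loss of ordering as the obstacle to rigorous bounds. Cormode, Mishra, Ross and Veselý [1] constructed inputs with almost arbitrarily large error. They also observed large errors experimentally on independent samples spread over very many orders of magnitude.

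The $t$-digest is accordingly still described as having no worst-case guarantee [2, 11], in contrast with the summaries of [7, 8, 10, 12]. Łukasiewicz, Tětek and Veselý [11] recently designed a replacement, SplineSketch, which has error $O(n\delta^{-1}\log\alpha)$ in $O(\delta)$ words. Here the aspect ratio $\alpha$ is the range of the data divided by the smallest distance between distinct observations.

Our first aim is to show that the unmodified $t$-digest has such a guarantee. If clusters weigh at most $\varepsilon n$, which holds with $\varepsilon=O(1/\delta)$ for $k_0$ and $k_1$, then on every input

$$E_n\le\varepsilon n(1+\log\alpha). \tag{2}$$

We also bound the error of digests that have been combined in an arbitrary way.

Our second aim is to analyze random data. For integers in $[0,U]$ that are independent and identically distributed, or randomly ordered, we prove that with high probability

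$$E_n=O\Big(\varepsilon n\,\frac{\log U}{\log\log U}\Big) \tag{3}$$

once $n$ exceeds $\varepsilon^{-2}$ by a logarithmic factor. For regular distributions, such as the Gaussian, exponential and lognormal ones, the logarithm disappears. The limiting normalized error at the quantile of order $q$ is then almost surely

$$O\Big(\frac1\delta\Big),\qquad O\Big(\frac{\sqrt{q(1-q)}}{\delta}+\frac1{\delta^2}\Big),\qquad O\Big(\frac{q(1-q)}{\delta}\Big) \tag{4}$$

for $k_0$, $k_1$ and $k_2$, respectively. The orders in (2) and (3) cannot be improved. In particular, we prove that the failure on independent samples reported in [1] does occur, and we determine the range of values it requires.

Section 2 deals with arbitrary input orders, Section 3 with random data and Section 4 with lower bounds. The Appendix contains two auxiliary lemmas' proofs and the verification of the assumptions in examples.

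## 2. Rank error for an arbitrary input order.

2.1. *Assumptions and notation.* We work under the following assumptions.

(A1) The digest is a list of clusters with nondecreasing means. It is built from the empty list by two operations:

 (i) *insertion* of the next observation as a singleton, at any place compatible with the order;

 (ii) *fusion* of two consecutive clusters.

(A2) There exists $\varepsilon\in(0,1]$ such that, at time $n$, every cluster other than a singleton weighs at most $\varepsilon n$.

(A3) The observations lie in $[0,U]$, where $U\ge16$.

"Time $n$" refers to any state between the $n$th insertion and the next one.

*Comments on the assumptions.*

1. The operations in (A1) may be chosen in any way, even with knowledge of future observations. This covers the merging variant of [6], with any buffer size and scanning direction, buffered points being counted as singletons. It also covers the clustering variant, since adding a point to its nearest cluster is an insertion followed by a fusion. Arithmetic is exact, and clusters with equal means keep their order.

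2. Constraint (1) gives (A2) with $\varepsilon=2/\delta$ for $k_0$, $\varepsilon=\pi/\delta$ for $k_1$, and $\varepsilon=1/(4\delta)$ for $k_2$. For the normalized logarithmic scale functions of [6], it gives $\varepsilon=O(\delta^{-1}\log N)$ on streams of length $N$.

3. Implementations interpolate between the means. Up to the weight of a cluster adjacent to $y$, their estimate lies between $\nu_n(<y)$ and $\nu_n(\le y)$, so the orders of our bounds are unaffected.

DEFINITION 1. The digest is *$R$-accurate* at time $n$ if, for all $y$,

$$\mu_n(\le y-1)-R\le\nu_n(<y)\le\nu_n(\le y)\le\mu_n(<y+1)+R. \tag{5}$$

The unit of length in (5) can be changed by rescaling the data. The last inequality follows from the first by reflection, so we shall only prove the first.

2.2. *Main results.*

THEOREM 1 [Worst-case error]. *Under* (A1)–(A3), *the digest is $(\varepsilon n\log U)$-accurate at every time $n$.*

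Two digests of disjoint data sets are combined by interleaving their lists, after which further operations may take place.

COROLLARY 1 [Combined digests]. *Let a digest of $n$ observations in $[0,U]$ be obtained by insertions, fusions and combinations, each intermediate digest satisfying* (A2) *for its own size. Set $d=1+\lfloor\log_2n\rfloor$. Then the digest is $(\varepsilon nd\log(dU))$-accurate.*

The next lemma turns (5) into a bound on $E_n$. The proof of Theorem 1 uses only $U\ge1$, so the theorem and the lemma give (2) after rescaling.

LEMMA 1. *Assume* (A1) *and* (A2).

1. *An open interval containing no observation contains the mean of at most one cluster.*
2. *If distinct observations are at least $1$ apart and the digest is $R$-accurate, then $E_n\le R+\varepsilon n$.*

2.3. *Proofs.* A cluster can carry small observations to the right only by averaging them with large ones. Its mean then limits the size of every point later inserted on its left. The following proposition quantifies this.

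PROPOSITION 1. *Let a digest be built as in* (A1) *from weighted points of $[0,U]$, all clusters weighing at most $W$. Let $a\in\mathbb R$ and $0<r\le U$. The points inserted at positions $\le a$ that lie in clusters of mean $\ge a+r$ have total weight at most $W\log(U/r)$.*

PROOF. We may assume $a\ge0$. Mark a point permanently as soon as it belongs to a cluster of mean $\le a$. Let $v_i$ be the marked weight in $C_i$, and set $S_i=\sum_{l\ge i}v_l$. We show that, at all times and for all $i$,

$$w_i(c_i-a)\le(w_i-v_i)\,Ue^{-S_{i+1}/W}. \tag{6}$$

This is trivial when $c_i\le a$. Since $1-v_i/w_i\le e^{-v_i/W}$, it implies

$$c_i-a\le Ue^{-S_i/W}. \tag{7}$$

New marks appear only in a cluster of mean $\le a$, so they do not affect (6) for clusters of mean $>a$. This settles the insertion of a point $x\le a$.

An inserted point $x>a$ is unmarked. It satisfies (6) by (7) applied to its right neighbor, or by $x-a\le U$ if it has none.

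If $C_i$ and $C_{i+1}$ are fused, we add their inequalities (6) and use $S_{i+1}\ge S_{i+2}$. Thus (6) is preserved.

It remains to apply (7) to the first cluster of mean $\ge a+r$. $\square$

PROOF OF THEOREM 1 AND COROLLARY 1. If $\varepsilon n<2$, the digest is exact. Otherwise Theorem 1 is Proposition 1 with $W=\varepsilon n$, $a=y-1$ and $r=1$.

For the corollary we use the heavy-path device of [13]. Fix $r\in(0,1]$. We claim that, for every $j$, a digest of $n<2^j$ observations satisfies

$$\nu_n(<a+jr)\ge\mu_n(\le a)-j\varepsilon n\log(U/r).$$

This is clear for $j=1$. For larger $j$, trace the digest backward, following the larger operand at each combination. The digest is then built as in (A1) from single observations and from the clusters of other digests. Each of these has size at most $n/2$, and their total size is at most $n$. By induction, the weight inserted at positions $\le a+(j-1)r$ is at least $\mu_n(\le a)-(j-1)\varepsilon n\log(U/r)$. Proposition 1 gives the claim. Take $j=d$ and $r=1/d$. $\square$

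PROOF OF LEMMA 1. Only a fusion can increase the number of means in the interval. The two fused clusters must then lie on opposite sides of it. As they are consecutive, the interval previously contained no mean.

For the second part, let $x<x'$ be consecutive observed values and $y\in[x,x')$. By (5), $\nu_n(\le x)\le\mu_n(\le y)+R$ and $\nu_n(<x')\ge\mu_n(\le y)-R$. By the first part, both left-hand sides are within $\varepsilon n$ of $\nu_n(\le y)$. For other values of $y$ there is no error. $\square$

## 3. Rank error for random data.

3.1. *Assumptions and main results.* We now add the following assumption.

(A4) The $X_j$ are independent with distribution function $F$, or they form a uniformly random ordering of a fixed data set with empirical distribution function $F$.

Let $X$ have distribution function $F$, let $Q$ be its quantile function, and set

$$m=\frac{\log U}{\log\log U}.$$

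THEOREM 2 [Error for an arbitrary distribution]. *Assume* (A1)–(A4), *and let $p\in(0,1)$. With probability at least $1-p$, the digest is $R_n$-accurate at all times $n$, where*

$$R_n=Cm\Big(\varepsilon n+\frac1\varepsilon\log\frac m{\varepsilon p}\Big)$$

*and $C$ is an absolute constant.*

To study the error at a given point $y$, set $q_*=F(y)$ and replace (A2) and (A3) by the following.

(A′2) There exists $h_*>0$ such that, at time $n$, every nonsingleton cluster occupying the ranks from $\rho$ to $\rho+w$ satisfies $w\le nh(q)$ for all $q\in[\rho/n,(\rho+w)/n]$. Here $h(q)=h_*+\kappa|q-q_*|$ and $\kappa=1/(400L^2)$, with $L$ as in (A′3).

(A′3) $F$ is continuous, and there exists $L\ge1$ such that, whenever $0<2u\le q\le1-u$,

$$Q(q+2u)-Q(q)\le L[Q(q)-Q(q-u)]\qquad\text{if }q+4u\le1,$$

$$\mathbb E(X-Q(q))_+\le Lu[Q(q)-Q(q-u)]\qquad\text{if }q+4u>1.$$

The same holds for $-X$.

THEOREM 3 [Local error for a regular distribution]. *Let the $X_j$ be independent with distribution function $F$. Under* (A1), (A′2) *and* (A′3),

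$$\limsup_{n\to\infty}\Big|\frac{\nu_n(\le y)}n-F(y)\Big|\le500L^2h_*\qquad a.s.$$

REMARK 1. Every log-concave density satisfies (A′3) with $L=20$. The lognormal, gamma and finite Gaussian mixture distributions satisfy it for some $L$, as do the Pareto and Student distributions with finite mean. For $\delta\ge e/\kappa$ and $0<q_*<1$, constraint (1) implies (A′2) with $h_*$ of the orders listed in (4). Section A.3 verifies these facts.

3.2. *A comparison principle.* The rank error can jump by a whole cluster weight at each fusion, so we work with an integrated error instead. We attach this error to the boundaries between clusters. A fusion only deletes a boundary, while an insertion perturbs the boundaries slightly. We shall keep them all below a slowly growing barrier.

A *cut* is a set of indices $A=C_1\cup\dots\cup C_i$, where $0\le i\le J$. We set $c_0=-\infty$ and $c_{J+1}=+\infty$. At time $n$, define

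$$D_A(s)=\sum_{j\in A}(X_j-s)_++\sum_{j\le n,\ j\notin A}(s-X_j)_+,\qquad\Phi(s)=\min_AD_A(s).$$

The right and left derivatives of $D_A$ are $\mu_n(\le s)-|A|$ and $\mu_n(<s)-|A|$. For the next cut $A'=A\cup C_{i+1}$,

$$D_{A'}(s)-D_A(s)=w_{i+1}(c_{i+1}-s). \tag{8}$$

Hence $\Phi=D_A$ on $[c_i,c_{i+1}]$, and $\Phi(s)=\int(s-x)_+\,d(\mu_n-\nu_n)(x)$. This is the classical potential of the convex order. It is nonnegative and $n$-Lipschitz. Insertions leave it unchanged, and fusions can only increase it.

Assume (A′2), or assume (A2) and set $h\equiv\varepsilon$. Fix $a<b$ and an integer $T\ge1$. A *barrier* is a sequence of functions on $[a,b]$ of the form

$$\Psi_n=\Theta+\sum_{j=1}^n\beta_j.$$

Here $\Theta$ is affine with $\Theta(s)\ge T(s-a)$. Each $\beta_j$ is nonnegative, continuous and piecewise $C^1$, with $\beta_j(b)\ge(X_j-b)_+$. Set

$$G_n^+(s)=\mu_n(\le s)-\Psi_n'(s+),\qquad G_n^-(s)=\mu_n(<s)-\Psi_n'(s-).$$

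DEFINITION 2. An interval $(s,s')\subset[a,b]$ is *short* at time $n$ if

$$G_n^-(s')-G_n^+(s)\le\max\{1,\ nh(G_n^+(s)/n)\}.$$

PROPOSITION 2 [Comparison principle]. *Assume* (A1), *and let $N\ge T$. Suppose that, for $T\le n<N$, every interval $(s,s')$ that is short at time $n$ and contains $X_{n+1}$ satisfies*

$$\min\{\beta_{n+1}(s),\beta_{n+1}(s')\}\ge s'-s. \tag{9}$$

*Then, for all $z\in(a,b]$ and all $g\le\min\{N,\inf_{[a,b)}G_N^+\}$,*

$$\nu_N(<z)\ge g-\max\{1,Nh(g/N)\}-\frac{\Psi_N(a)}{z-a}. \tag{10}$$

PROOF. Let $\Phi^*$ be the value of $\Phi(a)$ in the state considered at time $N$. In this state or an earlier one, call $A=C_1\cup\dots\cup C_i$ *relevant* if $c_{i+1}\ge a$. Call it *safe* if

$$\min_{[a,b]}(D_A-\Psi_n)\le\Phi^*.$$

A point where this minimum is attained is an *anchor* of $A$. We show by induction that every relevant cut is safe.

*Step 1: Cuts that are automatically safe.*

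(a) If $c_i\le a\le c_{i+1}$, then $D_A(a)=\Phi(a)\le\Phi^*$.

(b) If $c_{i+1}\ge b$, then (8) gives $D_A(b)\le\sum_{j\le n}(X_j-b)_+\le\Psi_n(b)$.

Any other relevant cut has $a<c_i<b$. If $n\le T$, it is safe because $D_A(c_i)=\Phi(c_i)\le\Phi^*+T(c_i-a)$.

*Step 2: Fusions.* A fusion deletes a cut and changes no function $D_A$. A cut that becomes relevant through a fusion falls under (a).

*Step 3: Anchors of consecutive cuts.* Let $s$ be an anchor of $A$ and $s'$ an anchor of the next cut $A'$. If $s<s'$, then $(s,s')$ is short. Indeed, minimality gives $|A|\le G_n^+(s)$ and $G_n^-(s')\le|A'|$. If $G_n^-(s')-G_n^+(s)>1$, the cluster $A'\setminus A$ is not a singleton and its rank interval contains $G_n^+(s)$. Its weight is then at most $nh(G_n^+(s)/n)$.

*Step 4: Insertions.* Let $x=X_{n+1}$ with $n\ge T$. Let $\hat A$ be a relevant cut just after the insertion, covered by neither (a) nor (b). Then $A=\hat A\setminus\{n+1\}=C_1\cup\dots\cup C_i$ was a relevant cut just before. Let $s$ be an anchor of $A$.

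Suppose first that $n+1\in\hat A$. Then $x\le c_{i+1}<b$ and $D_{\hat A}=D_A+(x-\cdot)_+$. The next cut $A'$ exists and is relevant, hence safe. Let $s'$ be an anchor of $A'$.

- If $x\le s$, then $D_{\hat A}(s)=D_A(s)$.
- If $s'\le x$, then (8) gives $D_{\hat A}(s')=D_{A'}(s')-w_{i+1}(c_{i+1}-s')+(x-s')\le D_{A'}(s')$.
- If $s<x<s'$, then Step 3 and (9) give $D_{\hat A}(s)\le D_A(s)+\beta_{n+1}(s)$.

In each case $\hat A$ is safe.

Suppose next that $n+1\notin\hat A$. Then $x\ge c_i>a$ and $D_{\hat A}=D_A+(\cdot-x)_+$. The preceding cut $A''$ is relevant, hence safe. Let $s''$ be an anchor of $A''$.

- If $s\le x$, then $D_{\hat A}(s)=D_A(s)$.
- If $s''\ge x$, then $D_{\hat A}(s'')=D_{A''}(s'')-w_i(s''-c_i)+(s''-x)\le D_{A''}(s'')$.
- If $s''<x<s$, then Step 3 and (9) give $D_{\hat A}(s)\le D_A(s)+\beta_{n+1}(s)$.

This completes the induction.

*Step 5: Proof of* (10). We may assume $g\ge0$. Let $A$ be the last cut at time $N$ with $|A|\le g$. Then $|A|\ge g-\max\{1,Nh(g/N)\}$, so we are done if $|A|\le\nu_N(<z)$.

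Otherwise $A$ is relevant, hence safe. The right derivative of $D_A-\Psi_N$ is $G_N^+-|A|\ge0$, so $a$ is an anchor of $A$. By (8),

$$\Psi_N(a)\ge D_A(a)-\Phi^*=\sum_{C_l\subset A}w_l(c_l-a)_+\ge\big(|A|-\nu_N(<z)\big)(z-a).\qquad\square$$

3.3. *Construction of barriers.* A single increment $\beta_j$ has to be large near $X_j$. Only the sum of the increments needs to be regular, and averaging will provide this.

Choose nodes $a=s_0<\dots<s_M=b$ and numbers $e_i>0$. Let $I_i=[s_{i-1},s_i]$, of length $\Delta_i$. For $1\le i\le M$, set

$$\omega_i(x)=\mathrm{Leb}\{z\in I_i:\ \mathbb P(x\wedge z\le X\le x\vee z)\le e_i\}.$$

Set also $\omega_0=0$ and $\omega_{M+1}(x)=(x-b)_+$, and write $\bar\omega_i=\mathbb E\omega_i(X)$. For fixed $z$, the points $x$ satisfying the displayed condition have probability at most $e_i$ on each side of $z$. By Fubini's theorem,

$$\bar\omega_i\le2e_i\Delta_i,\qquad1\le i\le M. \tag{11}$$

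Let $Y_n$ be linear on each $I_i$, with

$$Y_n(s_i)=\sum_{j=1}^n\big[\omega_i(X_j)+\omega_{i+1}(X_j)-\bar\omega_i-\bar\omega_{i+1}\big].$$

LEMMA 2. *Let $\psi$ be continuous and piecewise $C^1$, with*

$$\psi\ge\bar\omega_{i-1}+\bar\omega_i+\bar\omega_{i+1}\qquad\text{on }I_i,\quad 1\le i\le M. \tag{12}$$

*Then $\Psi_n=\Theta+n\psi+Y_n$ is a barrier. It satisfies* (9) *provided that, at times $n\ge T$, every short interval lies in a single $I_i$ and has probability at most $e_i$.*

PROOF. Set $\beta_j=\psi+Y_j-Y_{j-1}$. By (12), $\beta_j\ge\omega_i(X_j)$ on $I_i$, and $\beta_j(b)\ge(X_j-b)_+$. If $x\in(s,s')\subset I_i$ and $(s,s')$ has probability at most $e_i$, then $\omega_i(x)\ge s'-s$. $\square$

3.4. *Proof of Theorem* 2. After increasing $\varepsilon$ by a factor of at most $2$, we may assume that $1/\varepsilon$ is an integer. Set

$$\lambda=\sqrt m,\qquad M=1+\lceil\log U/\log\lambda\rceil.$$

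Since $m\ge e$ and $\log m\ge\frac12\log\log U$, we have $M\le5m$.

Let $a$ be one of the points $Q(l\varepsilon)$, $1\le l\le1/\varepsilon$. Take $\Delta_i=\lambda^{i-1}$ and $e_i=6\varepsilon$. Then $b\ge U$, so $\omega_{M+1}(X)=0$. The following lemma is proved in Section A.1.

LEMMA 3. *There exists an integer $T$ with $1/\varepsilon\le T=O(m\varepsilon^{-1}\log(m/(\varepsilon p)))$ such that, with probability at least $1-p/2$, the following hold for all $n\ge T$.*

1. *Every interval $I$ of probability greater than $6\varepsilon$ satisfies $\mu_n(I)>2\varepsilon n$.*
2. *Every interval $I$ containing no point $Q(l\varepsilon)$ satisfies $\mu_n(I)\le2\varepsilon n$.*
3. *For each choice of $a$, $|Y_n'|\le\varepsilon n/2$ and $|Y_n(a)|\le\varepsilon n$.*

We work on this event. Let $\Theta(s)=T(s-a)$, and define the concave function $\psi$ by

$$\psi(a)=36\varepsilon\lambda,\qquad\psi'=36\varepsilon\lambda^2+3\varepsilon(M-i)\quad\text{on }I_i.$$

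On $I_i$ we have $\psi\ge36\varepsilon\lambda^i$. For $i\ge2$, this follows from the increase of $\psi$ over $I_{i-1}$. Hence (12) follows from (11).

An interval $(s,s')$ that is short at a time $n\ge T$ satisfies

$$\mu_n((s,s'))+n[\psi'(s+)-\psi'(s'-)]\le2\varepsilon n.$$

It contains no node, because $\psi'$ drops by $3\varepsilon$ at each interior node. Its probability is at most $6\varepsilon$ by Lemma 3. Thus Lemma 2 and Proposition 2 apply.

Since $\psi'\le51m\varepsilon$, we may take $g=\mu_n(\le a)-T-52m\varepsilon n$ and $z=a+1$ in (10). As $\Psi_n(a)\le37m\varepsilon n$, we obtain

$$\nu_n(<a+1)\ge\mu_n(\le a)-T-90m\varepsilon n.$$

Given $y$, apply this to the largest $a=Q(l\varepsilon)\le y-1$. The second assertion of Lemma 3 yields

$$\nu_n(<y)\ge\mu_n(\le y-1)-T-92m\varepsilon n.$$

The same assertion gives this inequality when no such $a$ exists, and the inequality is trivial for $n<T$. Repeating the argument for $U-X_j$ completes the proof. $\square$

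3.5. *Proof of Theorem* 3. By reflection, it suffices to prove that $\liminf\nu_n(<y)/n\ge q_*-500L^2h_*$. We may assume $q_*\ge96h_*$. Set $K=200L^2$, so that $\kappa=1/(2K)$.

*The nodes.* Starting from $t_0=0$, define

$$\eta_i=2h_*+\kappa t_i,\qquad u_{i+1}=16\eta_i,\qquad t_{i+1}=t_i+u_{i+1},\qquad q_i=q_*-64h_*+t_i.$$

Let $M\ge1$ be the first index with $q_M+4u_M>1$, and set $s_i=Q(q_i)$ for $0\le i\le M$. We have $\eta_i\le\eta_{i+1}\le2\eta_i$. By induction, $2u_i\le q_i\le1-u_i$ for $1\le i\le M$. Assumption (A′3) therefore gives

$$\Delta_{i+1}\le L\Delta_i\quad(i<M),\qquad\bar\omega_{M+1}\le16L\eta_M\Delta_M. \tag{13}$$

*The barrier.* Take $e_i=3\eta_i$. Define $\psi$ by $\psi(a)=K\eta_1\Delta_1/4$ and

$$\psi'(s)=Kh_*+\frac{F(s)-F(a)}2-2\sum_{l=1}^{i-1}\eta_l\qquad\text{on }I_i.$$

Since $2\sum_{l=1}^{i-1}\eta_l\le t_{i-1}/4$, on $I_i$ we have

$$\psi'\ge Kh_*+t_{i-1}/4=K\eta_{i-1}/2\ge K\eta_i/4.$$

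Consequently $\psi\ge50L^2\eta_j\Delta_j$ on $I_i$, where $j=\max\{1,i-1\}$. By (11) and (13), the right-hand side of (12) is at most $(6+12L+32L^2)\eta_j\Delta_j$. Thus (12) holds.

We take the constant function $\Theta=T(b-a)$, so that $G_n^\pm$ does not depend on $T$. By the Glivenko–Cantelli theorem and the strong law for the finitely many sums $Y_n(s_i)$, almost surely

$$G_n^\pm(s)/n\to F(s)-\psi'(s\pm)\qquad\text{uniformly in }s.$$

For $s\in[s_{i-1},s_i)$, the limit of $G_n^+(s)/n$ lies in $[q_*-(64+K)h_*,\ q_*+t_i]$. Since $\kappa(64+K)<1$, it follows that $h(G_n^+(s)/n)\le\eta_i$ for large $n$.

We can therefore choose $T$, depending on the sample path, with the following property. Every interval $(s,s')$ that is short at a time $n\ge T$, with $s\in[s_{i-1},s_i)$, satisfies

$$\frac{F(s')-F(s)}2+2\sum_{l:\ s<s_l<s'}\eta_l\le\frac32\eta_i.$$

Such an interval cannot contain $s_i$, and its probability is at most $3\eta_i$. Lemma 2 and Proposition 2, which are pathwise statements, now apply.

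*Conclusion.* For large $N$, take $g=N[q_*-(65+K)h_*]$ and $z=s_1\le y$ in (10). We have $h(g/N)\le2h_*$, and $\Psi_N(a)/(N\Delta_1)\to K\eta_1/4\le Kh_*$. Hence

$$\liminf_{N\to\infty}\nu_N(<y)/N\ge q_*-(67+2K)h_*\ge q_*-500L^2h_*.\qquad\square$$

## 4. Optimality of the bounds.

4.1. *Main result.* We consider Algorithm 1 of [6] with scale function $k_0$ and $\varepsilon=2/\delta$. After every $\tau$ observations it performs a *pass*. The new points and the old clusters are sorted together, with new points first in case of ties, and are scanned from left to right. The current cluster absorbs the next item if its weight then remains at most $H=\lfloor\varepsilon n\rfloor$. Otherwise that item opens a new cluster. In particular, after each pass,

$$w_i+w_{i+1}>H\qquad\text{for all }i. \tag{14}$$

THEOREM 4 [Lower bounds]. *For every $B\ge1$ there exist $c,\varepsilon_0,U_0>0$ such that the following hold for this algorithm whenever $\varepsilon\le\varepsilon_0$, $U\ge U_0$ and $\tau\le B/\varepsilon$.*

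1. *There are arbitrarily long sequences of integers in $[0,U]$ for which*
$$E_n/n\ge c\min\{1,\varepsilon\log U\}.$$
2. *There is a distribution on the integers of $[0,U]$ such that, for independent observations,*
$$\limsup_{n\to\infty}E_n/n\ge c\min\{1,\varepsilon m\}\qquad a.s.$$

4.2. *Proof of the first part.* The input is a variant of the nested construction of [1], with control of the range. Let $n_0$ be a large multiple of $10\tau$, and set $W=\varepsilon n_0$. Feed $n_0$ zeros, then $n_0/10$ ones, then $4n_0/10$ zeros.

Call a cluster *pure* if it consists of ones. A pure cluster ceases to be the leftmost pure cluster, without being absorbed, only when a group of at most $\tau$ new ones fails to absorb it. Hence, after the second stage, every pure cluster except the leftmost has weight in $[0.9W,1.1W]$. By Lemma 1, at most one cluster mixes zeros and ones, so there are at least $1/(11\varepsilon)-1$ pure clusters.

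While $n\le1.6n_0$, two clusters of weight at least $0.9W$ cannot be fused. Apart from the two leftmost, each of the pure clusters therefore opens a new cluster in every later pass.

Let $d=\lfloor\min\{\log_8U,1/(20\varepsilon)\}\rfloor$, and let $z\in[0.2W,0.3W]$ be a multiple of $\tau$. For $j=d,d-1,\dots,1$, feed $z$ copies of $8^j$. Throughout this stage, $1.5n_0\le n\le1.6n_0$.

By induction, each batch is absorbed by the rightmost remaining pure cluster. Indeed, that cluster has room for the batch, and its mean ends up above $8^j\cdot0.2/1.3>8^{j-1}$. The next batch is thus sorted on its left.

At the end, at least $0.9dW$ ones lie in clusters of mean $>1$, and so do all larger observations. Hence $E_n\ge0.9dW\ge d\varepsilon n/2$. $\square$

4.3. *Proof of the second part.* We place rare observations at widely separated levels. If few clusters are positive, some consecutive levels are unoccupied, and the observations falling there pull clusters upward. A concave potential will show that this cannot go on indefinitely.

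Set $d=\lfloor\min\{m/5,1/\varepsilon\}\rfloor$ and $\lambda=d^5$. Then $\lambda^d\le U$, and $d$ can be made as large as needed through $\varepsilon_0$ and $U_0$. Group the passes into *epochs* of $\lceil1/(\varepsilon\tau)\rceil$ passes. An epoch contains $\ell$ observations, where $1/\varepsilon\le\ell\le(B+1)/\varepsilon$. Define

$$\mathbb P(X=\lambda^j)=\frac1{30d\ell}\quad(1\le j\le d),\qquad\mathbb P(X=0)=1-\frac1{30\ell}.$$

Let $\Omega_0$ be the event that

$$\nu_n(>0)\le d\varepsilon n/20 \tag{15}$$

after all sufficiently late passes. Since $\mu_n(>0)/n\to1/(30\ell)\le\varepsilon/30$ a.s., it suffices to prove that $\mathbb P(\Omega_0)=0$.

*The potential.* Let $f(x)=\log(1+x)$ and $\Gamma_n=\int f\,d(\nu_n-\mu_n)$. Insertions leave $\Gamma_n$ unchanged, and fusions cannot decrease it. Since $f(\lambda^d)\le6d\log d$, on $\Omega_0$ we have

$$\limsup\Gamma_n/n\le\varepsilon d^2\log d. \tag{16}$$

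Suppose that a cluster of weight $w\ge\lambda$ and mean $\gamma<\lambda^j$ absorbs a point $x\in[\lambda^{j+2},\lambda^d]$. Its new mean $\gamma'$ satisfies

$$\frac{1+\gamma'}{1+\gamma}\ge1+\frac{\lambda^2-1}{2(w+1)}\ge1+\frac\lambda w.$$

The potential then increases by at least

$$w\log(1+\lambda/w)-f(x)\ge\lambda\log2-6d\log d\ge\lambda/2. \tag{17}$$

*Frequency of such increases.* Call a pass *idle* if all its new points are zeros and its only effect is to add them to $C_1$. Call an epoch idle if all its passes are idle. The next lemma is proved in Section A.2.

LEMMA 4. *The number of nonidle passes up to time $n$ is at most $5\mu_n(>0)+o(n)$.*

Group the epochs into consecutive triples. A triple is *ready* if its first epoch is idle and the other two would be idle if they received only zeros. Readiness is known at the end of the first epoch. By Lemma 4, the nonidle epochs a.s. have upper density at most $1/6$. Three idle epochs form a ready triple, so the ready triples have lower density at least $1/2$.

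Consider a late ready triple for which (15) holds at the end of the first epoch, and number the clusters at that moment. For every value of $H$ in the next two epochs and every $i\ge2$,

$$w_i+w_{i+1}>H\qquad\text{and}\qquad w_i\le H-1. \tag{18}$$

The first inequality follows from readiness. The second holds because $C_i$ has not changed during the last $\ell\ge1/\varepsilon$ observations.

By (14) and (15), at most $d/10+1$ clusters have a positive mean, and at least four have mean zero. Hence there is a $j\in\{1,\dots,d-4\}$ such that $[\lambda^j,\lambda^{j+4}]$ contains no mean. Choose the smallest such $j$. Let $C_i$ be the last cluster of mean below $\lambda^j$, so that $i\ge4$.

With conditional probability at least $1/(1000d^2)$, each of the next two epochs contains exactly one positive observation, equal to $\lambda^{j+4}$ and $\lambda^{j+2}$, respectively. Call the triple *successful* in this case. By (18), $C_{i-1}$ and $C_i$ open new clusters in each pass of these epochs, and each has room for one more point. In particular, $C_i$ absorbs $\lambda^{j+4}$.

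- If $w_i\ge\lambda$, then (17) applies.
- If $w_i<\lambda$, the mean of $C_i$ becomes at least $\lambda^{j+3}$. The point $\lambda^{j+2}$ is then absorbed by $C_{i-1}$, whose weight exceeds $H-\lambda\ge\lambda$. Again (17) applies.

Every successful triple thus adds at least $\lambda/2$ to the potential. By Lévy's conditional Borel–Cantelli lemma, almost surely on $\Omega_0$,

$$\liminf_{n\to\infty}\frac{\Gamma_n}n\ge\frac1{6\ell}\cdot\frac1{1000d^2}\cdot\frac\lambda2\ge\frac{\varepsilon d^3}{12000(B+1)}.$$

For large $d$ this contradicts (16). Hence $\mathbb P(\Omega_0)=0$. $\square$

# APPENDIX

**A.1. Proof of Lemma 3.** Write $X_j=Q(V_j)$ with $V_j$ uniform on $(0,1)$. In the independent case, the $V_j$ are independent. For a random ordering $\pi$ of $N_0$ numbers, take $V_j=(\pi(j)-\zeta_j)/N_0$, with independent uniform $\zeta_j$.

Theorem 4 of Hoeffding [9] states that the expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement. After integrating out the $\zeta_j$, it shows that exponential moments of sums $\sum_j\varphi(V_j)$ are at most those of the independent case. The Chernoff and Bernstein inequalities therefore hold in both cases.

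Fix $n$. Except with probability $2\varepsilon^{-1}e^{-\varepsilon n/8}$, each block $((l-1)\varepsilon,l\varepsilon)$ contains between $\varepsilon n/2$ and $2\varepsilon n$ of $V_1,\dots,V_n$. In the first assertion, $Q^{-1}(I)$ contains five blocks. In the second, it lies in one block. Both assertions follow.

The variables $\omega_i(X_j)/\Delta_i$ lie in $[0,1]$ and have mean at most $12\varepsilon$. Bernstein's inequality gives

$$\mathbb P\Big(\Big|\sum_{j\le n}[\omega_i(X_j)-\bar\omega_i]\Big|>\frac{\varepsilon n\Delta_i}{4\lambda}\Big)\le2e^{-\varepsilon n/(400m)}.$$

Outside these events, $|Y_n(a)|\le\varepsilon n$. Moreover, on $I_i$,

$$|Y_n'|\le\frac{\varepsilon n(\lambda+\lambda^{-1})}{4\lambda}\le\frac{\varepsilon n}2.$$

There are at most $5m/\varepsilon$ pairs $(a,i)$. The total failure probability is thus at most $\sum_{n\ge T}12m\varepsilon^{-1}e^{-\varepsilon n/(400m)}$. This is at most $p/2$ for some $T$ of the stated order. $\square$

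**A.2. Proof of Lemma 4.** Set $Z_n=\mu_n(>0)$. A *birth* is the formation in a pass of a cluster containing only new points. The number of clusters equals the number of births minus the number of fusions joining two old clusters. Such fusions are therefore no more numerous than births.

Once $H\ge\tau$, all the new zeros of a pass enter the first cluster. A late pass with no positive observation, no birth and no fusion of old clusters is then idle. It suffices to bound the number of births by $2Z_n+o(n)$.

At most $Z_n$ births contain a positive point. Consider two consecutive late births consisting only of zeros. Suppose that no positive point arrives after the pass of the first birth, up to and including the pass of the second. After the first birth, $w_1\le\tau$.

In each intermediate pass, $C_1$ gains $\tau$ zeros. It gains nothing else, by (14) and because $H$ grows by at most $\tau$ per pass. The second birth requires $w_1+\tau>H$, so more than $H-\tau$ observations separate the two births. Since $H\to\infty$, there are $o(n)$ such pairs.

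Each other pair of consecutive births of zeros can be charged to its own positive observation. There are thus at most $Z_n+o(n)$ births of zeros. $\square$

**A.3. Verification of (A′2) and (A′3).**

A.3.1. *Scale functions.* The left-hand side of (1) is proportional to the integral, over the ranks $x$ of the cluster, of

$$\frac1n,\qquad\frac1{\sqrt{x(n-x)}},\qquad\frac1x+\frac1{n-x}$$

for $k_0$, $k_1$ and $k_2$, respectively. Each decreases when points are added on either side. Insertions thus preserve (1), as observed in [3]. Let $q$ be any normalized rank within a nonsingleton cluster.

For $k_0$, take $h_*=2/\delta$.

For $k_1$, write $q=\sin^2\theta$. The cluster spans at most $\pi/\delta$ in $\theta$, so

$$\frac wn\le\frac{2\pi}\delta\sqrt{q(1-q)}+\frac{2\pi^2}{\delta^2}\le\frac{2\pi}\delta\sqrt{q_*(1-q_*)}+\frac{(2+\kappa^{-1})\pi^2}{\delta^2}+\kappa|q-q_*|.$$

For $k_2$ with $\delta\ge e/\kappa$, the function $q(1-q)$ varies by a factor of at most $e$ across the cluster. Hence

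$$\frac wn\le\frac e\delta\,q(1-q)\le\frac e\delta\,q_*(1-q_*)+\kappa|q-q_*|.$$

A.3.2. *Distributions.* If the density is log-concave, then $-\log(1-F)$ is convex. Set $S=1-q$ and $\Delta=Q(q)-Q(q-u)$. To the right of $Q(q)$, the slope of $-\log(1-F)$ is at least $u/((S+u)\Delta)$. Therefore

$$Q(q+2u)-Q(q)\le\frac{2(S+u)}{S-2u}\Delta\le5\Delta\qquad\text{if }S\ge4u,$$

$$\mathbb E(X-Q(q))_+\le\frac{S(S+u)}u\Delta\le20u\Delta\qquad\text{if }S<4u.$$

Next, suppose that $Q'$ is positive and continuous on $(0,1)$, and that $Q'(v)$ and $Q'(1-v)$ vary regularly as $v\to0$ with indices greater than $-2$. By the uniform convergence theorem, $Q'$ is comparable to $Q'(q)$ on $[q-u,q]$, and also on $[q,q+2u]$ when $q+4u\le1$. This gives the first inequality of (A′3). In the remaining case $q>1/3$ and $u\le1-q<4u$, so Karamata's theorem gives

$$\mathbb E(X-Q(q))_+=\int_q^1(1-v)Q'(v)\,dv=O(u^2Q'(q))=O(u\Delta).$$

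This covers the other distributions listed in Remark 1.
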